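\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\zp}{\z[\frac{1}{p}]}
\newcommand{\p}{\dim_{\z[\frac{1}{p}]}}
\newcommand{\map}{{\rm map}}
\newcommand{\black}{$\blacksquare$}

\begin{document}

\title{\bf Short proofs of Levin's theorems\\ on free $p$-adic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Levin proved five theorems on orbit spaces of free actions of the $p$-adic
integers on compacta. Their main content is that a compactum $Y$ with $\p Y=1$
and $2\leq\dim Y<\infty$ is the orbit space of a free action on a compactum of
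smaller dimension, while a drop of the dimension by two, or from infinite to
finite, can fail even when Yang's dimensional relations allow it.
We give short proofs of all five theorems. The examples, which take up most of
Levin's paper, come from one observation: after a sequence of Pontrjagin-type
surfaces is added to an arbitrary compactum $Y_0$, every subgroup
$\z_{p^\infty}$ of the second \v Cech cohomology vanishes on $Y_0$.
\end{abstract}

\section{Introduction}

Actions of the group $A_p$ of $p$-adic integers have long been studied in
connection with the Hilbert--Smith conjecture. (A proof of that conjecture was
recently announced in \cite{openai}; it plays no role here.) Yang \cite{yang}
bounded the cohomological dimension of their orbit spaces, and Raymond and
Williams \cite{rw} found actions on compacta that raise the dimension by two.
Levin \cite{levin} asked which compacta are orbit spaces of \emph{free} actions
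on compacta of smaller dimension.

A compactum is a compact metric space, $p$ is a fixed prime, and $\z_m=\z/m\z$.
Cohomology is \v Cech cohomology, with integer coefficients unless others are
shown. We write $\dim_G Y\leq n$ if $H^{j}(Y,F;G)=0$ for all $j>n$ and all closed
$F\subset Y$. Following \cite{levin}, we call $Y$ \emph{$p$-resolvable by} a
compactum $X$ if $Y=X/A_p$ for some free continuous action of $A_p$ on $X$.
The theorems of \cite{levin}, with their original letters, are the following.

\begin{main}\label{A}
Suppose that $A_p$ acts on a finite dimensional compactum $X$ and
$\dim X/A_p=\infty$. Then $A_p$ acts freely on some invariant compactum
$X'\subset X$ with $\dim X'/A_p=\infty$ and $\p X'/A_p=1$.
\end{main}

\begin{main}\label{B}
Let $Y$ be a compactum with $\p Y=1$ and $\dim Y=d<\infty$.

(i) If $d\geq2$, some compactum of dimension $\leq d-1$ $p$-resolves $Y$.

(ii) If $d\geq4$, no compactum of dimension $\leq d-2$ $p$-resolves $Y$.
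\end{main}

\begin{main}\label{C}
Some compactum $Y$ with $\dim Y=3$, $\p Y=1$ and $\dim_{\z_p}Y=2$ is
$p$-resolvable by no $1$-dimensional compactum.
\end{main}

\begin{main}\label{D}
Some compactum $Y$ with $\dim Y=\infty$, $\p Y=1$ and $\dim_\z Y=2$ is
$p$-resolvable by no finite dimensional compactum.
\end{main}

\begin{main}\label{E}
Suppose that an $n$-dimensional compactum $p$-resolves $Y$ and
$\dim Y\geq n+2$. Then $H^2(Y)$ has a subgroup isomorphic to $\z_{p^\infty}$
whose restriction to each closed $A\subset Y$ with $\dim A\geq n+2$ is non-zero.
\end{main}

Theorems \ref{C} and \ref{D} are the hardest part of \cite{levin}. There the
examples are built by inverse limit constructions that have to treat every circle
bundle over every stage, flexible and non-flexible bundles separately, while
keeping the dimension of the limit high. We avoid this by starting from any
compactum with the right dimensions and enlarging it.

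\begin{main}\label{F}
Every compactum $Y_0$ embeds in a compactum $Y$ such that

(i) $Y\setminus Y_0$ is a countable union of compacta $P_i$ with
$\dim P_i\leq2$ and $\p P_i\leq1$;

(ii) every subgroup of $H^2(Y)$ isomorphic to $\z_{p^\infty}$ restricts to zero
on $Y_0$.
\end{main}

The proof, in Section \ref{sec-CD}, takes two paragraphs. Theorems \ref{C} and
\ref{D} follow at once from Theorems \ref{E} and \ref{F} and classical examples
of cohomological dimension theory. These examples have nothing to do with group
actions. Section \ref{sec-aux} constructs them for completeness, by the standard
method of \cite{dran-survey,dw,levin-canada,dydak}, and can be skipped by a
reader who knows them.

Theorems \ref{A} and \ref{B} also become simpler. For Theorem \ref{B}(i) we define
the resolution by explicit equations and need no maps to surfaces. The device of
extending a circle-valued map on a cyclic covering is taken from
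\cite[Section 3]{levin-cantor}. For Theorem \ref{A} we use Dranishnikov's
splitting theorem, as Levin does. A different choice of complexes removes the need
for extension criteria, a factorization theorem and hereditarily infinite
dimensional compacta. The proof of Theorem \ref{E} is essentially Levin's, and we
include it so that no result of \cite{levin} is assumed.

We use the following standard facts \cite{dran-survey,engelking}. A complex $K$ is
an \emph{absolute extensor} for $Y$ if every map to $K$ from a closed subset of $Y$
extends over $Y$. This property passes to retracts of $K$ and to closed subsets of
$Y$. For $K=S^n$ it means $\dim Y\leq n$, and for $K=K(G,n)$ it means
$\dim_GY\leq n$. In particular, $\dim_\z Y\leq1$ implies $\dim Y\leq1$, and
$\p Y=0$ implies $\dim Y=0$. We have $\dim_GY\leq\dim Y$, and Alexandroff's theorem
gives $\dim_\z Y=\dim Y$ when $\dim Y<\infty$. Both $\dim$ and $\dim_G$ satisfy the
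countable closed sum theorem. The circle is $S^1=\re/\z$, written additively.

\begin{proposition}\label{torsion}
Let $Y$ be a compactum with $\p Y\leq1$ and let $F\subset Y$ be closed.

(i) $H^j(Y,F)$ is a $p$-torsion group for $j\geq2$.

(ii) For every map $f:F\to S^1$ there is $k\geq1$ such that $p^kf$ extends over $Y$.

(iii) If $\dim_{\z_p}Y\leq m$, then $\dim_\z Y\leq m+1$.
\end{proposition}
{\bf Proof.} Part (i) holds because $H^j(Y,F)\otimes\zp=H^j(Y,F;\zp)=0$.
Part (ii) follows from (i) and the exact sequence $H^1(Y)\to H^1(F)\to H^2(Y,F)$.
In (iii), the Bockstein sequence shows that multiplication by $p$ is injective on
$H^j(Y,F)$ for $j\geq m+2$, so this group vanishes by (i). \black

\section{Proof of Theorem \ref{B}}\label{sec-B}

{\bf The circle bundles of an action.} Let $A_p$ act freely on a compactum $X$ with
$\dim X\leq n$, and let $Y=X/A_p$. The spaces $X_k=X/p^kA_p$ are principal
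$\z_{p^k}$-coverings of $Y$, and $X=\varprojlim X_k$. Let $Z$ and $Z_k$ be the
mapping tori of the homeomorphisms of $X$ and $X_k$ given by $1\in A_p$. Then
$$Z=\varprojlim Z_k\qquad\text{and}\qquad\dim Z\leq n+1,$$
the latter because $Z$ is locally a product of $X$ and an interval.

The suspension flow makes $Z_k$ a principal bundle over $Y$ with group
$\re/p^k\z\cong S^1$. Let $\alpha_k\in H^2(Y)$ be its Euler class. The bundle $Z_0$
is trivial. The bundle $Z_k$ is the quotient of $Z_{k+1}$ by the subgroup of order
$p$, so its transition functions are those of $Z_{k+1}$ multiplied by $p$. Hence
\begin{equation}\label{euler}
\alpha_0=0,\qquad\alpha_k=p\,\alpha_{k+1}.
\end{equation}

\begin{lemma}\label{gysin}
In this setting, let $F\subset Y$ be closed and let $d\geq n+2$. If $H^{d-2}(Y,F)$
is a $p$-torsion group, then $H^d(Y,F)=0$.
\end{lemma}
{\bf Proof.} Let $u\in H^d(Y,F)$. Since $\dim Z<d$, the pull-back of $u$ to
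$(Z,Z|_F)$ is zero. By continuity, so is its pull-back to some $(Z_k,Z_k|_F)$. The
Gysin sequence of $Z_k\to Y$ gives $u=v\smile\alpha_k$ with $v\in H^{d-2}(Y,F)$.
Choose $j$ with $p^jv=0$. By (\ref{euler}), $u=p^jv\smile\alpha_{k+j}=0$. \black

\begin{corollary}[Yang \cite{yang}]\label{yang}
In this setting $\dim_\z Y\leq n+2$. Hence a closed subset of $Y$ of dimension
greater than $n+2$ is infinite dimensional.
\end{corollary}
{\bf Proof.} Let $d\geq n+3$. A class in $H^{d-2}(Y,F)$ pulls back to zero on
$(X,X|_F)$, and hence on some $(X_k,X_k|_F)$. By the transfer it is annihilated by
$p^k$. Now apply Lemma \ref{gysin}. \black

\medskip\noindent
{\bf Proof of Theorem \ref{B}.} (ii) Suppose that a compactum of dimension
$\leq d-2$ $p$-resolves $Y$. As $d-2\geq2$, Proposition \ref{torsion}(i) and Lemma
\ref{gysin} give $H^d(Y,F)=0$ for all closed $F$. This contradicts $\dim_\z Y=d$.

(i) We will choose integers $k_i\geq1$ and maps $g_i:Y\to S^1$, $i\geq0$, and set
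$$X=\{(y,z_0,z_1,\dots)\in Y\times(S^1)^\infty:\ z_0=0,\ \
p^{k_i}z_{i+1}=z_i+g_i(y)\ \text{ for all }i\}.$$
The sequences $(w_i)$ in $S^1$ with $w_0=0$ and $p^{k_i}w_{i+1}=w_i$ form a group
isomorphic to $A_p$. It acts on $X$ by addition, freely and with orbit space $Y$.
Let $W_i$ be the space of initial segments $(y,z_0,\dots,z_i)$. It is a finite
covering of $Y$ and depends only on the choices with indices less than $i$.

Suppose that $W_i$ is defined. Choose $0<\delta<2^{-i}$ so small that, over any
subset of $Y$ of diameter less than $\delta$, the coordinate $z_i$ omits a point of
$S^1$. Let $\phi:Y\to N$ be a canonical map to the nerve of a finite open cover of
mesh less than $\delta$ and order at most $d+1$. In the interior of each
$d$-simplex of $N$ fix a convex ball $Q=D^2\times D^{d-2}$, and write $\phi=(u,v)$
on $\phi^{-1}(Q)$. Let $A$ be the union of the sets
$\phi^{-1}(\partial D^2\times D^{d-2})$, and let $f:A\to\partial D^2=S^1$ be given
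by $u$. By Proposition \ref{torsion}(ii) we can choose $k_i$ and $g_i$ with
$g_i|_A=p^{k_i}f$. This defines $W_{i+1}$.

Pull $\phi,u,v,f$ back to $W_{i+1}$, keeping their names. Over $A$ we have
$$p^{k_i}(z_{i+1}-f)=z_i.$$
The right side is null-homotopic there, since $A$ is a finite disjoint union of
closed sets of diameter less than $\delta$. The group $H^1$ of a compactum is
torsion free, so $f$ is homotopic to $z_{i+1}$ over $A$. Therefore $f$ extends to a
map $\bar f:W_{i+1}\to\partial D^2$.

The map $(\bar f,v)$ sends all of $\phi^{-1}(Q)$ into $\partial Q$. On
$\phi^{-1}(\partial Q)$ the linear homotopy from $(u,v)$ to $(\bar f,v)$ stays in
$\partial Q$. By the homotopy extension theorem we can therefore redefine $\phi$ on
each $\phi^{-1}(Q)\subset W_{i+1}$, keeping it on $\phi^{-1}(\partial Q)$, so that
this set goes into $\partial Q$. Projecting radially in each $d$-simplex, we get a
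map $\psi:W_{i+1}\to N^{(d-1)}$ such that $\psi(w)$ lies in the smallest simplex
containing the original point $\phi(w)$. The preimages under $\psi$ of the open
stars of vertices form a cover of order at most $d$, and their images in $Y$ have
diameter less than $2^{-i}$.

Thus $X$ has open covers of order at most $d$ whose members have arbitrarily small
images in $Y$. The fibers of $X\to Y$ are $0$-dimensional. So for each
$\epsilon>0$, the preimage of any sufficiently small subset of $Y$ is a finite
disjoint union of relatively open sets of diameter less than $\epsilon$. Splitting
the members of our covers in this way shows that $\dim X\leq d-1$. \black

\section{Proof of Theorem \ref{E}}

\begin{lemma}\label{sections}
Let $W=\varprojlim W_k$ be an inverse limit of compacta with surjective bonding
maps and $\dim W\leq m$, and let $W_k\to Y$ be compatible maps to a compactum.
Let $T\subset Y$ be closed. Suppose that for every $k$ the set $T$ is covered by $r$
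relatively open sets, over each of which $W_k\to Y$ has a section. Then
$\dim T\leq r(m+1)-1$.
\end{lemma}
{\bf Proof.} Let $\epsilon>0$. Take a finite closed cover of $W$ of order at most
$m+1$ whose members have images of diameter less than $\epsilon$ in $Y$. By
compactness, its image in $W_k$ has order at most $m+1$ for large $k$. Enlarge this
image slightly to an open cover of $W_k$ with the same two properties. Its
preimages under the $r$ sections form an open cover of $T$ of mesh less than
$\epsilon$ and order at most $r(m+1)$. \black

\medskip\noindent
{\bf Proof of Theorem \ref{E}.} Let $H\subset H^2(Y)$ be generated by the classes
$\alpha_k$ of Section \ref{sec-B}. If $H$ restricts to zero on a closed set $A$,
then every $Z_k$ has a section over $A$. Lemma \ref{sections} with $W=Z$ and $r=1$
then gives $\dim A\leq n+1$. So $H$ has non-zero restriction to every closed set
of dimension at least $n+2$, including $Y$. By (\ref{euler}), $H$ is a quotient of
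$\z_{p^\infty}$. Being non-zero, it is isomorphic to $\z_{p^\infty}$. \black

\section{Proof of Theorem \ref{A}}

We need three known facts.

\begin{enumerate}
\item[(1)] (Splitting theorem \cite{dran-splitting,dd}.) Let $K$ and $L$ be
countable CW-complexes whose join is an absolute extensor for a compactum $Y$. Then
$Y=Y'\cup Y''$, where $Y'$ is $\sigma$-compact, $L$ is an absolute extensor for
$Y'$, and $K$ is an absolute extensor for $Y''$.

\item[(2)] If $S$ is a finite dimensional subset of an infinite dimensional
compactum $Y$, then no integer bounds the dimensions of the compacta in
$Y\setminus S$. Indeed, $S$ lies in a finite dimensional $G_\delta$-set, whose
complement is $\sigma$-compact, and the sum and addition theorems apply
\cite{engelking}.

\item[(3)] A connected $2$-dimensional CW-complex is the union of three open sets,
each contractible in the complex. This is the usual bound for the
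Lusternik--Schnirelmann category.
\end{enumerate}

\begin{lemma}\label{acyclic}
For every $k$ there is a connected countable $2$-dimensional free
$\z_{p^k}$-CW-complex $K_k$ with $\tilde H_*(K_k;\zp)=0$.
\end{lemma}
{\bf Proof.} Put $G=\z_{p^k}$ and $R=\zp$. Let $G$ rotate a circle, and attach
countably many loops equivariantly at the points of one orbit. The resulting free
$G$-graph $\Gamma$ has $H_1(\Gamma;R)\cong R\oplus RG\oplus RG\oplus\cdots$. Since
$|G|$ is invertible in $R$, we have $RG\cong R\oplus I$, where $I$ is the
augmentation ideal. Regrouping the summands (Eilenberg's swindle) shows that
$H_1(\Gamma;R)$ is a free $RG$-module. Choose a basis. After multiplication by
powers of $p$, its elements are represented by loops. Attach a free orbit of
$2$-cells along each of these loops. Over $R$, the boundary homomorphism maps the
$2$-chains isomorphically onto the $1$-cycles. \black

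\medskip\noindent
{\bf Proof of Theorem \ref{A}.} Let $n=\dim X$ and $Y=X/A_p$. Every non-trivial
stabilizer is one of the groups $p^kA_p$. On the fixed set of $p^kA_p$ the action
factors through a finite group, and the orbit map of a finite group preserves
dimension. Hence the non-free orbits form a subset of $Y$ of dimension at most $n$.
By (2), its complement contains a compactum of dimension greater than $n+2$, which
is infinite dimensional by Corollary \ref{yang}. Replacing $Y$ by this compactum,
we may assume that the action is free.

Let $K=\bigvee_kK_k$ and let $L=K(\zp,1)$, which is also a Moore space for $\zp$.
The join $K*L\simeq\Sigma(K\wedge L)$ is simply connected. It is acyclic by Lemma
\ref{acyclic} and the K\"unneth formula, so it is contractible. Thus (1) gives a
decomposition $Y=Y'\cup Y''$.

Let $T\subset Y''$ be compact. Each $K_k$ is a retract of $K$, and hence an
absolute extensor for $T$. So the bundle $X_k|_T\times_{\z_{p^k}}K_k\to T$ has a
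section: extend it successively over the members of a finite closed cover on which
the bundle is trivial. Such a section is the same thing as an equivariant map
$X_k|_T\to K_k$. The covering $X_k|_T\to T$ is therefore a pull-back of
$K_k\to K_k/\z_{p^k}$. By (3), it has sections over three open sets that cover $T$.
Lemma \ref{sections} with $W=X$ and $r=3$ gives $\dim T\leq3n+2$.

It now follows from (2) that $Y'$ is infinite dimensional. Being $\sigma$-compact,
$Y'$ contains a compactum $T'$ of dimension greater than $n+2$. By Corollary
\ref{yang}, $\dim T'=\infty$. As $L$ is an absolute extensor for $T'$, we have
$\p T'=1$. Take $X'$ to be the preimage of $T'$. \black

\section{Auxiliary constructions}\label{sec-aux}

This section proves the following known proposition. Part (a) goes back to
Pontrjagin \cite{pontrjagin}. Part (b) is a case of Dranishnikov's realization
theorem \cite{dran-survey}. Part (c) comes from the method of Dydak and Walsh
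\cite{dw}; see \cite{levin-canada} and \cite[Corollary 8.15]{dydak}.

\begin{proposition}\label{examples}
(a) For every compact polyhedron $M$ and every $m\geq1$ there are a compactum $P$
with $\dim P\leq2$ and $\p P\leq1$ and a map $q:P\to M$ such that
$q^*:H^2(M;\z_{p^m})\to H^2(P;\z_{p^m})$ is injective.

(b) There is a compactum $Y_0$ with $\dim Y_0=3$, $\p Y_0=1$ and $\dim_{\z_p}Y_0=2$.

(c) There is a compactum $Y_0$ with $\dim Y_0=\infty$, $\p Y_0=1$ and $\dim_\z Y_0=2$.
\end{proposition}

\subsection{Extending one map}

Fix a connected countable simplicial complex $L$. Let $M$ be a compact polyhedron
and $f:A\to L$ a PL map on a compact subpolyhedron. Put
$B=M\setminus{\rm int}\,A$ and
$$M_f={\rm graph}(f)\cup(B\times L)\subset M\times L,$$
and let $\mu:M_f\to M$ be the projection. Over ${\rm int}\,A$, the other projection
$M_f\to L$ equals $f\circ\mu$. We write $\map$ and $\map_*$ for the spaces of free
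and pointed maps.

\begin{lemma}\label{step}
(i) If $\tilde H_j(L;G)=0$ for all $j<m$, then $\mu_*:H_m(M_f;G)\to H_m(M;G)$ is onto.

(ii) If $N$ is a connected complex and $\map_*(L,N)$ is weakly contractible, then
$\mu^*:[M,N]\to[M_f,N]$ is bijective.
\end{lemma}
{\bf Proof.} Put $C=A\cap B$. Then $M=A\cup_CB$ and $M_f=A\cup_C(B\times L)$.

(i) The map of pairs $(M_f,B\times L)\to(M,B)$ is a homology isomorphism by
excision. With coefficients in $G$, the projection $B\times L\to B$ is onto on
$H_m$, and it is injective on $H_{m-1}$ by the K\"unneth formula. Apply the four
lemma to the exact sequences of the two pairs.

(ii) The inclusion of the constant maps $N\to\map(L,N)$ is a weak equivalence.
Hence so is $\map(B,N)\to\map(B\times L,N)$. Pulling back the fibration
$\map(A,N)\to\map(C,N)$ to these two spaces, we see that $\map(M,N)\to\map(M_f,N)$
is a weak equivalence. \black

\subsection{Extending all maps}

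\begin{lemma}\label{limit}
Let $M_0$ be a compact polyhedron. Suppose that certain PL maps from compact
polyhedra to $M_0$, including the identity, are called good. Suppose also that for
every good $q:M\to M_0$ and every $f$ as above, the restriction of $q\circ\mu$ to
some compact subpolyhedron of $M_f$ is good. Then there is an inverse sequence
$M_0\leftarrow M_1\leftarrow\cdots$ such that all the maps $M_i\to M_0$ are good
and $L$ is an absolute extensor for $\varprojlim M_i$.
\end{lemma}
{\bf Proof.} Once $M_i$ is constructed, triangulate it. For each subcomplex $A$ of
each iterated barycentric subdivision, list one PL map $A\to L$ from each homotopy
class. This list is countable. By a diagonal enumeration we can arrange that every
map listed for any $M_i$ is treated at some step $j\geq i$. At that step we pull
the map back to a map $f$ on a subpolyhedron of $M_j$, and we take for $M_{j+1}$ a
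compact subpolyhedron of $(M_j)_f$ whose map to $M_0$ is good.

Let $h:F\to L$ be a map on a closed subset of the limit, and let $\pi_i$ be the
projections. By continuity of homotopy classes, $h\simeq f\circ\pi_i|_F$ for some
listed map $f:A\to L$ on some $M_i$ with $\pi_i(F)\subset{\rm int}\,A$. If this map
is treated at step $j$, then $\pi_{j+1}$ followed by the projection $M_{j+1}\to L$
extends $f\circ\pi_i|_F$. Hence $h$ extends too. \black

\medskip\noindent
{\bf Proof of Proposition \ref{examples}.} We apply Lemma \ref{limit} three times.
Each time $L$ is a wedge, and each wedge summand is an absolute extensor for the
limit. Note that if all maps $M_i\to M_0$ are essential, then so is the projection
of the limit to $M_0$.

(a) Take $L=K(\zp,1)\vee S^2$ and $M_0=M$. Call a map good if it is onto on
$H_2(\,\cdot\,;\z_{p^m})$. Since $H_1(L;\z_{p^m})=0$ and $H_2(M;\z_{p^m})$ is
finite, Lemma \ref{step}(i) verifies the hypothesis of Lemma \ref{limit}. For
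compact polyhedra, $H^2(\,\cdot\,;\z_{p^m})$ is the $\z_{p^m}$-dual of
$H_2(\,\cdot\,;\z_{p^m})$. So good maps are injective on
$H^2(\,\cdot\,;\z_{p^m})$, and by continuity so is the projection of the limit $P$
to $M$.

(b) Take $L=K(\zp,1)\vee K(\z_p,2)\vee S^3$ and $M_0=S^3$. Call a map good if it is
non-zero on $H_3(\,\cdot\,;\z_{p^\infty})$. As
$\zp\otimes\z_{p^\infty}=\z_p\otimes\z_{p^\infty}=0$ and $\zp$ is torsion free, we
have $\tilde H_j(L;\z_{p^\infty})=0$ for $j<3$. So Lemma \ref{step}(i) applies
again. The limit $Y_0$ maps essentially to $S^3$, and hence $\dim Y_0=3$,
$\p Y_0=1$ and $\dim_{\z_p}Y_0\leq2$. Proposition \ref{torsion}(iii) rules out
$\dim_{\z_p}Y_0\leq1$.

(c) Take $L=K(\zp,1)\vee K(\z_p,1)$, and let $M_0=N$ be a polyhedral model of the
Moore space $S^3\cup_pe^4$. Call a map good if it is essential. The homotopy groups
of $N$ are finite $p$-groups. The reduced cohomology of $K(\zp,1)$ with
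coefficients in such groups vanishes, so $\map_*(K(\zp,1),N)$ is weakly
contractible by obstruction theory. Miller's theorem \cite{miller} states that
$\map_*(K(G,1),N)$ is weakly contractible for every finite group $G$ and every
connected finite complex $N$. Thus $\map_*(L,N)$ is weakly contractible.

By Lemma \ref{step}(ii), $q\circ\mu$ is essential whenever $q$ is. It is then
essential on some compact subpolyhedron of $M_f$, because the $\varprojlim^1$ term
in Milnor's sequence is formed from finite groups and so is trivial. Thus Lemma
\ref{limit} applies. The limit $Y_0$ maps essentially to the $2$-connected complex
$N$, so $\dim Y_0\geq3$. On the other hand, $\p Y_0=1$ and $\dim_{\z_p}Y_0\leq1$,
so $\dim_\z Y_0=2$ by Proposition \ref{torsion}(iii). By Alexandroff's theorem,
$\dim Y_0=\infty$. \black

\section{Proofs of Theorems \ref{C} and \ref{D}}\label{sec-CD}

{\bf Proof of Theorem \ref{F}.} Write $Y_0=\varprojlim M_i$, $i\geq1$, with compact
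polyhedra $M_i$. Choose $m_i\geq1$ so that $p^{m_i}$ annihilates the $p$-torsion
subgroup of the finitely generated group $H^2(M_i)$. A non-zero element of this
subgroup is not divisible by $p^{m_i}$ in $H^2(M_i)$, so it has non-zero reduction
in $H^2(M_i;\z_{p^{m_i}})$. Let $q_i:P_i\to M_i$ be given by Proposition
\ref{examples}(a) with $m=m_i$. Then
\begin{equation}\label{detect}
a\in H^2(M_i)\text{ is $p$-torsion and }q_i^*a\in p^{m_i}H^2(P_i)
\quad\Longrightarrow\quad a=0.
\end{equation}
Define
$$Y=\varprojlim Y_i,\qquad Y_i=P_1\sqcup\dots\sqcup P_{i-1}\sqcup M_i .$$
Here the bonding map $Y_{i+1}\to Y_i$ is the identity on $P_1,\dots,P_{i-1}$, is
$q_i$ on $P_i$, and is the given map on $M_{i+1}$. A thread either stays in the
polyhedra $M_i$ or is eventually constant in one $P_i$. So
$Y=Y_0\cup P_1\cup P_2\cup\cdots$ is a disjoint union, which gives (i).

Let $\alpha$ lie in a subgroup of $H^2(Y)$ isomorphic to $\z_{p^\infty}$. By
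continuity, $\alpha$ is the pull-back of a $p$-torsion class on some $Y_i$. Let
$a\in H^2(M_i)$ be the restriction of that class to $M_i$. Then $\alpha|_{Y_0}$ is
the pull-back of $a$, and $\alpha|_{P_i}=q_i^*a$. Since $\alpha$ is divisible by
$p^{m_i}$, so is $q_i^*a$. By (\ref{detect}), $a=0$, and hence $\alpha|_{Y_0}=0$.
\black

\medskip\noindent
{\bf Proof of Theorems \ref{C} and \ref{D}.} Take $Y_0$ from Proposition
\ref{examples}(b) for Theorem \ref{C}, and from Proposition \ref{examples}(c) for
Theorem \ref{D}. Let $Y\supset Y_0$ be given by Theorem \ref{F}. By Theorem
\ref{F}(i) and the countable sum theorem, $Y$ has the required dimensions.

Suppose that an $n$-dimensional compactum $p$-resolves $Y$, with $n=1$ in the first
case and $n$ any finite number in the second. In both cases $\dim Y_0\geq n+2$.
Theorem \ref{E} gives a subgroup $\z_{p^\infty}\subset H^2(Y)$ with non-zero
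restriction to $Y_0$. This contradicts Theorem \ref{F}(ii). \black

\end{document}
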